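\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{framed}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf Fairly Allocating Many Goods to Three Agents by Majority Vote}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Oh, Procaccia, and Suksompong proved that $O(\log m)$ value queries suffice to divide $m$ indivisible goods among three agents with additive utilities in a way that is envy-free up to one good (EF1). We give a short, self-contained proof. Two bundles grow from the ends of a line of goods, a majority vote decides which of them grows next, and the last partition in which some agent is content with the middle bundle admits an EF1 assignment. Binary search finds this partition. The proof never uses additivity, so it also improves their bound for three agents with monotonic utilities from $O(\log^2 m)$ to the optimal $O(\log m)$.
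\end{abstract}

\section{Introduction}

A basic task in fair division is to share a set of indivisible goods among agents who value them differently. Envy cannot always be avoided, so it is customary to ask for \emph{envy-freeness up to one good (EF1)}: any envy toward a bundle should disappear once a single good is taken out of that bundle \citep{Bud11}. Such allocations exist for all monotonic utilities \citep{LMMS04}, but the classical algorithms examine the goods one by one, which is a burden on the agents when the number $m$ of goods is large.

\citet{OPS21} showed that this can be avoided. Their main result (Theorem~4.5) is that, for three agents with additive utilities, a deterministic algorithm finds an EF1 allocation with $O(\log m)$ value queries. Their proof adapts the Selfridge--Conway cake-cutting procedure. It needs an algorithm for identical agents, a refinement of that algorithm that separates three prescribed goods, and a search for large goods to make up for the error in trimming. We show that all of this machinery can be dropped.

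\subsection{Our Results}

We prove that for three agents with arbitrary monotonic utilities, $O(\log m)$ value queries suffice to compute an EF1 allocation (Theorem~\ref{thm:main}). Additive utilities are a special case, so this contains the theorem of Oh et al. To our knowledge, the best previous bound for monotonic utilities was their $O(\log^2 m)$ (Theorem~4.6), and the new bound matches their $\Omega(\log m)$ lower bound (Theorem~5.5). In addition, every bundle that we query or allocate is contiguous in an order of the goods that may be fixed in advance.

The idea is to start with all goods in a middle bundle and hand them out, one at a time, to a left bundle and a right bundle. Each good goes to the side that a majority of the agents consider poorer. We stop at the last moment when some agent is content with the middle, and give it to her. Every majority contains one of the other two agents, and this lets us assign the two sides to them (Lemma~\ref{lem:fair}). The process need not be run in order to find where it stops: inspecting any pair of cut positions advances a binary search for one of the two final cuts (Lemma~\ref{lem:probe}). No outside result is used.

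\subsection{Related Work}

The closest algorithms are those of \citet{LLTZ26a,LLTZ26b}, which use only comparisons between bundles. The first paper treats three agents with additive \emph{chores}; a summary appears in \citet[Section~1.1]{LLTZ26b}. It computes a partition that is EF1 for one agent, and transfers items while keeping two bundles acceptable to her. It then locates a change in the other agents' preferences by a staircase search, and ends with a case analysis of two adjacent partitions. The second paper obtains $O(n^8\log m)$ queries for $n$ agents with additive goods or chores. It sets aside heavy items, builds $n-1$ balanced bundles, and moves items from them into an $n$th bundle, looking for the moment when that bundle ceases to be anyone's favorite. A topological theorem of \citet{MS19} matches the other agents to the other bundles. Thus both the search along a staircase and the use of a monotone condition on one distinguished bundle are due to Lin et al., and we claim no novelty for either. Our contribution is a choice of staircase and stopping rule that needs no initial partition, no treatment of heavy goods, and no topology, and that leaves just one partition to analyze.

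Our majority vote is a form of the median knife of \citet{Strom80}. \citet{BCFI22} discretized his procedure to obtain a contiguous EF1 allocation for three agents with monotonic utilities, and we borrow their device of disregarding the goods next to the cuts. The $O(\log^2 m)$ bound of Oh et al.\ comes from implementing that procedure with nested binary searches, and its correctness proof distinguishes four ways of terminating.

Among other results, \citet{BLLST24} showed that $O(\log m)$ comparison queries suffice for three agents with additive utilities, and \citet{YS26} obtained a logarithmic bound for any fixed number of agents with identical monotonic utilities. \citet{DI26} gave an algorithm for $n$ agents with additive utilities that is simpler than that of \citet{LLTZ26b}. It uses $O(n^5\log^2 m)$ value queries, so it does not yield the logarithmic bound.

\section{Preliminaries}

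Three agents $a_1,a_2,a_3$ share the goods $G=\{g_1,\dots,g_m\}$, where $m\geq 1$. Agent $a_i$ has a utility function $u_i$ on subsets of $G$ with $u_i(\emptyset)=0$. We assume only that $u_i$ is \emph{monotonic}, meaning that $u_i(X)\leq u_i(Y)$ whenever $X\subseteq Y$. This holds in particular if $u_i$ is \emph{additive}, that is, a sum of nonnegative values of single goods. A \emph{value query} names an agent $a_i$ and a set $X$, and returns $u_i(X)$.

\begin{definition}
An \emph{allocation} is a partition $(G_1,G_2,G_3)$ of $G$ into possibly empty bundles, with $G_i$ going to $a_i$. It is \emph{EF1} if for all $i,j$, deleting at most one good from $G_j$ leaves a set that $a_i$ values at most $u_i(G_i)$.
\end{definition}

Place the goods on a line in the order $g_1,\dots,g_m$, and call an allocation \emph{contiguous} if each bundle is an interval. For integers $p$ and $q$, put
\[
L_p=\{g_j\in G: j\leq p\},\qquad R_q=\{g_j\in G: j>m-q\},\qquad M_{p,q}=G\setminus(L_p\cup R_q).
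\]
Thus $L_p$ consists of the first $p$ goods and $R_q$ of the last $q$ goods, and $L_{-1}=R_{-1}=\emptyset$.

\section{Three Agents}

We first describe the allocation and prove that it is fair. We then show how to find it with few queries.

\subsection{The Majority Walk}

A \emph{point} is a pair $(p,q)$ of nonnegative integers, pictured in column $p$ and row $q$ of a grid.

\begin{definition}
A point $(p,q)$ is called
\begin{itemize}
\item \emph{horizontal} if at least two agents have $u_i(L_p)\leq u_i(R_q)$, and \emph{vertical} otherwise (in which case at least two agents have $u_i(R_q)\leq u_i(L_p)$);
\item \emph{safe} if some agent, called a \emph{witness}, has $u_i(M_{p,q})>\max\{u_i(L_{p-1}),u_i(R_{q-1})\}$.
\end{itemize}
The \emph{walk} is the infinite sequence of points that starts at $(0,0)$ and moves from $(p,q)$ to $(p+1,q)$ if $(p,q)$ is horizontal, and to $(p,q+1)$ if it is vertical.
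\end{definition}

We will use three observations.
\begin{enumerate}[label=(\Alph*)]
\item A safe point stays safe when either coordinate is decreased. Also, a safe point $(p,q)$ has $M_{p,q}\neq\emptyset$, and hence $p+q<m$.
\item A horizontal point $(p,q)$ stays horizontal when $p$ is decreased or $q$ is increased. Equivalently, a vertical point stays vertical when $p$ is increased or $q$ is decreased.
\item If the walk visits $(p,q)$, then $(x,q)$ is horizontal for $0\leq x<p$, and $(p,y)$ is vertical for $0\leq y<q$.
\end{enumerate}
The first two are immediate from monotonicity. For (C), the walk left column $x$ from a horizontal point in row at most $q$, and it left row $y$ from a vertical point in column at most $p$; now apply~(B).

\begin{framed}
\noindent
\textbf{Algorithm~1} (three agents, monotonic utilities)

\medskip\noindent
\emph{Step~1:} If $u_i(G)=0$ for all $i$, give $G$ to $a_1$ and stop. Otherwise $(0,0)$ is safe. Let $(s,t)$ be the last safe point on the walk, which exists by (A).

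\medskip\noindent
\emph{Step~2:} Give $M_{s,t}$ to a witness for $(s,t)$.

\medskip\noindent
\emph{Step~3:} Give one of $L_s$ and $R_t$ to each of the other two agents, so that each such agent $a_i$ receives utility at least
\[
\theta_i=\begin{cases}
\max\{u_i(L_s),\,u_i(R_{t-1})\} & \text{if $(s,t)$ is horizontal,}\\
\max\{u_i(L_{s-1}),\,u_i(R_t)\} & \text{if $(s,t)$ is vertical.}
\end{cases}
\]
\end{framed}

\begin{lemma}
\label{lem:fair}
Step~3 can always be carried out, and Algorithm~1 returns a contiguous EF1 allocation.
\end{lemma}

\begin{proof}
If the algorithm stops in Step~1, every bundle is worthless and there is no envy. Otherwise $s+t<m$, so the intervals $L_s,M_{s,t},R_t$ partition $G$. Rename the agents so that $a_3$ receives $M_{s,t}$. We treat a horizontal $(s,t)$; for a vertical one, exchange the roles of the two ends of the line.

Say that a bundle \emph{suits} $a_i$ if she values it at least $\theta_i=\max\{u_i(L_s),u_i(R_{t-1})\}$. The bundle $R_t$ suits at least two agents, because $(s,t)$ is horizontal. So does $L_s$, because either $t=0$ and $R_{t-1}$ is empty, or $(s,t-1)$ is vertical by (C). Hence each of the two bundles suits $a_1$ or $a_2$. Moreover, every agent is suited by whichever of the two she values more. Suppose without loss of generality that $L_s$ suits $a_1$. If $R_t$ suits $a_2$, we have the assignment required in Step~3. If not, then $R_t$ suits $a_1$ and $L_s$ suits $a_2$, and we have it again.

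The next point on the walk, $(s+1,t)$, is not safe. This says precisely that $u_i(M_{s+1,t})\leq\theta_i$ for every $i$. Therefore each of $a_1$ and $a_2$ likes her bundle at least as much as $L_s$, $M_{s+1,t}$, and $R_{t-1}$. As a witness, $a_3$ likes hers at least as much as $L_{s-1}$ and $R_{t-1}$. The sets $L_{s-1}$, $M_{s+1,t}$, and $R_{t-1}$ arise from the three allocated bundles by deleting at most one good from each, so the allocation is EF1.
\end{proof}

\subsection{Finding the Last Safe Point}

Following the walk up to $(s,t)$ could take a linear number of queries. Instead, we \emph{probe} points that need not lie on it. To probe $(x,y)$ is to determine whether it is horizontal or vertical, and whether the next point in that direction is safe. Every probe answers one of the two questions ``is $s>x$?'' and ``is $t>y$?''

\begin{lemma}
\label{lem:probe}
Let $(s,t)$ be the last safe point on the walk, and let $(x,y)$ be any point.
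\begin{enumerate}
\item Suppose that $(x,y)$ is horizontal. If $(x+1,y)$ is safe, then $s>x$; otherwise $t\leq y$.
\item Suppose that $(x,y)$ is vertical. If $(x,y+1)$ is safe, then $t>y$; otherwise $s\leq x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, (B) shows that $(p,y)$ is horizontal for all $p\leq x$. The walk therefore cannot rise above row $y$ before it reaches column $x+1$, so it visits a point $(x+1,q)$ with $q\leq y$. If $(x+1,y)$ is safe, then so is $(x+1,q)$ by (A), and $s>x$. Suppose that $(x+1,y)$ is not safe. Every point of the walk above row $y$ lies in column at least $x+1$, so by (A) none of them is safe, and $t\leq y$. The second part is the same argument with rows and columns exchanged.
\end{proof}

The main theorem now follows by running two binary searches side by side.

\begin{theorem}
\label{thm:main}
Given three agents with monotonic utilities, and in particular with additive utilities, a deterministic implementation of Algorithm~1 finds a contiguous EF1 allocation with at most $24\lceil\log_2 m\rceil+18$ value queries.
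\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fair}, we only have to find $(s,t)$ and count the queries. Keep an interval of candidates for $s$ and another for $t$, both initially $\{0,\dots,m-1\}$. While both have at least two elements, probe $(x,y)$, where $x$ and $y$ are their lower medians. By Lemma~\ref{lem:probe}, this halves one of the intervals, rounding its size up.

Once $t$ is known, probing $(x,t)$ decides whether $s>x$. Indeed, $s>x$ holds if and only if $(x,t)$ is horizontal and $(x+1,t)$ is safe: Lemma~\ref{lem:probe} gives the ``if'' direction, and (C) and (A) give the converse. So we can go on halving the interval for $s$ with one probe at a time. The case where $s$ is known first is symmetric. In total, we make at most $2\lceil\log_2 m\rceil$ probes.

A probe at $(x,y)$ asks each agent about four sets: first $L_x$ and $R_y$, and then either $M_{x+1,y}$ and $R_{y-1}$, or $M_{x,y+1}$ and $L_{x-1}$. It thus costs $12$ queries. The test at the start of Step~1 costs $3$ queries. Steps~2 and~3 need only the agents' values for $L_{s-1}$, $L_s$, $M_{s,t}$, $R_t$, and $R_{t-1}$, which cost $15$ more.
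\end{proof}

\section{Conclusion}

For three agents, the logarithmic query complexity of EF1 follows from monotonicity and a majority vote. The algorithm uses its queries only to test inequalities of the form $u_i(X)\leq u_i(Y)$. It therefore also runs with $O(\log m)$ comparison queries when ties are resolved by the order of the arguments, as in \citet{LLTZ26b}. We make no claim about the model of \citet{BLLST24}, where ties are broken arbitrarily.

The argument is specific to three agents, because a line has only two ends from which bundles can grow. Contiguous EF1 allocations exist for any number of agents with monotonic utilities \citep{Iga23}, and it would be interesting to know whether a logarithmic number of queries suffices to find one for four agents.

\end{document}
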